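# Subdivisions of cyclic polytopes that are never coherent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Athanasiadis, De Loera, Reiner and Santos determined when the projection $C(n,d')\to C(n,d)$ has an incoherent subdivision for every choice of points on the moment curve. We determine, for all but 28 triples $(n,d,d')$, when a *single* subdivision is incoherent for every choice. In particular, we completely answer a question from their paper. We also show that the regularity of a subdivision can force any prescribed real algebraic number into the field generated by the points.

## 1. Introduction

Fix $1\le d<d'<n$ and parameters $t=(t_1<\dots<t_n)$. Let $C(n,d)$ be the convex hull of the points $(t_i,\dots,t_i^d)$. We identify cells with their sets of labels in $[n]$, and write $P_k$ for the real polynomials of degree at most $k$.

Given heights $w\in\mathbb R^n$, call $F\subseteq[n]$ a *lower face* if, for some $p\in P_d$, the numbers $w_i-p(t_i)$ vanish on $F$ and are positive off $F$. The lower faces with at least $d+1$ elements are the cells of a subdivision $S(t,w)$.

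A subdivision of $C(n,d)$ is *$d'$-induced* if its cells are faces of $C(n,d')$. The set of these subdivisions does not depend on $t$. Such a subdivision is *$d'$-coherent at $t$* if it equals $S(t,w)$ with $w_i=f(t_i)$ for some $f\in P_{d'}$. The coherent subdivisions index the faces of the fiber polytope.

Call a $d'$-induced subdivision **never coherent** if it is $d'$-coherent at no $t$. For $d'=n-1$ every subdivision is induced, and we say *regular* instead of coherent.

### Previous results

The main theorem of [ADRS] shows that all induced subdivisions are coherent at every $t$ in these cases:

- $d'=d+1$;
- $d'=n-1$, and $d\le2$ or $n\le d+3$ or $(n,d)\in\{(7,3),(8,3),(8,4)\}$.

In all other cases, each $t$ has some incoherent subdivision. For $d=1$, coherence does not depend on $t$. For $d\ge 2$ it does, so the incoherent subdivision may vary with $t$.

Section 6 of [ADRS] gives never-coherent subdivisions for some triples, such as $(2d'-2,2,d')$ with $d'\geq4$. It asks whether they exist whenever $d,\ d'-d,\ n-d'\ge2$.

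For $d'=n-1$, the best results I know are the following.

- Rambau and Santos [RS] found never-regular triangulations of $C(11,5)$.
- For fixed $d\ge4$ and sufficiently large $n$, never-regular triangulations exist by counting. One compares Kalai's $2^{\Omega(n^{\lfloor d/2\rfloor})}$ triangulations [K] with the Goodman–Pollack bound $2^{O(n\log n)}$ [GP]. This comparison gives nothing for $d=3$.
- The polytope $C(n,n-4)$ has $\Theta(n2^{n/2})$ triangulations, of which only $O(n^4)$ are regular at any one $t$ [AS].

### New results

Let $\mathcal E$ be the set of 28 pairs
$$\{(n,3):9\le n\le23\}\cup\{(n,4):9\le n\le17\}\cup\{(d+5,d):5\le d\le8\}.$$

**Theorem 1.**

**(a)** If $d+2\le d'\le n-2$, then $C(n,d)$ has a $d'$-induced triangulation that is never coherent.

**(b)** Every subdivision of $C(d+4,d)$ is regular at some $t$.

**(c)** If $d\ge3$, $n\ge d+5$ and $(n,d)\notin\mathcal E\cup\{(8,3)\}$, then $C(n,d)$ has a never-regular triangulation.

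Part (a) answers the question of [ADRS], and does so with triangulations. Part (c) rests on new examples in $C(24,3)$, $C(18,4)$ and $C(14,9)$, together with the example of [RS].

Thus, outside $\mathcal E$, the conclusion "for every $t$ some subdivision is incoherent" of [ADRS] improves to "some triangulation is incoherent for every $t$", with exactly one family of exceptions. That family is $d'=n-1$, $n=d+4\ge9$, where the improvement is false. I do not decide the cases $d'=n-1$, $(n,d)\in\mathcal E$. The classification is complete for $n\ge24$.

The second theorem strengthens the assertion of [ADRS] that coherence depends on $t$.

**Theorem 2.** For every real algebraic number $\alpha$ there is a subdivision $S$ of some $C(n,n-12)$ such that $S$ is regular at some $t$, and $\alpha\in\mathbb Q(t_1,\dots,t_n)$ whenever $S$ is regular at $t$.

None of the new proofs uses a computer.

## 2. Preliminaries

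See [DRS] for the standard facts below. Any $d+1$ of our points are affinely independent, so proper faces of cells are simplices. If every cell of one subdivision is a cell of another, the two are equal.

**Overlaps.** Two simplices $F,G$ meet in a common face unless some increasing sequence of $d+2$ labels lies alternately in $F$ and $G$.

**Signs.** For $Z\subseteq[n]$, write
$$[Z]w=\sum_{i\in Z}\frac{w_i}{\prod_{j\in Z\setminus i}(t_i-t_j)}$$
for the divided difference. Let $|Z|=d+2$. The coefficients alternate in sign and split $Z$ into $Z^+$ and $Z^-$. Since $[Z]$ annihilates $P_d$,
$$Z^-\text{ a lower face}\ \Rightarrow\ [Z]w>0,\qquad Z^+\text{ a lower face}\ \Rightarrow\ [Z]w<0.\tag{1}$$
The set $Z$ has two triangulations, one containing the face $Z^-$ and one containing $Z^+$.

**Gale duality.** Define a functional on $P_{n-d-2}$ by
$$L_w(f)=\sum_i \frac{w_if(t_i)}{\prod_{j\ne i}(t_i-t_j)}.$$
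The map $w\mapsto L_w$ is onto the dual space, and its kernel consists of the value vectors of $P_d$. Write $\mathrm{ev}_a(f)=f(a)$. It follows that
$$[n]\setminus\tau\text{ is a lower face}\iff L_w=\sum_{i\in\tau}\lambda_i\,\mathrm{ev}_{t_i}\text{ with all }(-1)^{n-i}\lambda_i>0.\tag{2}$$

We use three further results.

**(R1)** [R] The triangulations of $C(n,d)$ are connected by flips. In particular, if $n\ge d+2$, each contains a triangulation of some $(d+2)$-set.

**(R2)** [R, §4] Let $T$ be a triangulation of $C(n,d)$. For each cell $\sigma=\{s_0<\dots<s_d\}$, take the simplices
$$\sigma\cup\{n+1\}\qquad\text{and}\qquad\{s_0,\dots,s_{d-1},j,j+1\}\quad(s_{d-1}<j<s_d).$$
Together they form a triangulation $\widehat T$ of $C(n+1,d+1)$.

**(LN)** [LN] For $2\le d\le4$, every finite geometric simplicial complex in $\mathbb R^d$ with vertices on the moment curve extends to a triangulation of the cyclic polytope on the same vertices.

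## 3. Raising the dimension

**Lemma 3.** If $(n,d,d')$ admits a never-coherent triangulation, so does $(n+1,d+1,d'+1)$. If $C(n,d)$ has a never-regular triangulation, so does $C(n+1,d)$.

*Proof.* Let $T$ be $d'$-induced and never coherent. We first show that $\widehat T$ is $(d'+1)$-induced.

Let $c_n(\sigma)$ be $|\sigma|$ plus the number of maximal runs of consecutive integers in $\sigma$ that have odd length and contain neither $1$ nor $n$. By Gale's evenness criterion, a proper subset $\sigma$ is a face of $C(n,d')$ exactly when $c_n(\sigma)\le d'$.

Clearly $c_{n+1}(\sigma\cup\{n+1\})=c_n(\sigma)+1$. If $s_{d-1}<j<s_d$, then $s_d$ is a run by itself, so $c_{n+1}(\sigma\setminus s_d)\le c_n(\sigma)-1$. Adjoining $j,j+1$ raises this number by $2$. Thus $\widehat T$ is $(d'+1)$-induced.

As in [ADRS, §5], coherence passes to the link of $n+1$. Indeed, suppose $f\in P_{d'+1}$ induces $\widehat T$. Subtract a constant so that $f(t_{n+1})=0$. The polynomial supporting each cell $\sigma\cup\{n+1\}$ then also vanishes at $t_{n+1}$. Dividing by $t_{n+1}-x$ shows that $f/(t_{n+1}-x)\in P_{d'}$ induces $T$, a contradiction.

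For the second statement, join the new point to the facets it sees. Heights inducing the resulting triangulation would restrict to heights inducing $T$. ∎

**Proof of Theorem 1(a).** By Lemma 3, it suffices to treat $d=1$ and $3\le d'\le n-2$. This case follows from [ADRS, §3], and here is a direct argument.

If $d'=3$, take the cells $\{1,3\}$ and $\{3,n\}$, which are edges of $C(n,3)$. For heights inducing them, $[1,2,3]w$, $[2,3,4]w$, $[3,4,n]w$ have signs $-,+,-$. This is impossible for cubic heights, because $[a,b,c]w$ is then an affine function of $t_a+t_b+t_c$.

If $d'\ge4$, all pairs are edges of $C(n,d')$. Take the triangulation whose vertices are the odd labels and $n$. For heights inducing it, the numbers $[i-1,i,i+1]w$, $2\le i\le n-1$, strictly alternate in sign. By the recursion for divided differences, so do the consecutive divided differences of each higher order. In particular $[1,\dots,n]w\ne0$, so $w$ does not come from $P_{n-2}$. ∎

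## 4. Dimensions three and four

We find a small complex whose regularity forces an inequality on $t$, and then interleave copies whose inequalities conflict. Ameer et al. [A] used this strategy for terrain visibility graphs. Our small complex is a subcomplex of the triangulation of $C(9,3)$ given in [ADRS, §4].

Write $t_{ij}=t_{i,j}=|t_i-t_j|$. Let $G(p_1,\dots,p_9)$ be the simplicial complex generated by
$$\{p_1,p_3,p_5\},\quad\{p_2,p_5,p_8\},\quad\{p_5,p_7,p_9\},\quad\{p_2,p_6\},\quad\{p_4,p_8\}.$$

**Lemma 4.** Let $d=3$ and $p_1<\dots<p_9$. If these five sets are lower faces for $(t,w)$, then
$$t_{p_1p_3}\,t_{p_4p_6}\,t_{p_7p_9}>t_{p_3p_4}\,t_{p_6p_7}\,t_{p_1p_9}.\tag{3}$$

*Proof.* Rename $p_i$ as $i$. Subtract from $w$ a cubic supporting $\{2,5,8\}$, and set $u_i=w_i/(t_5-t_i)$ for $i\ne5$. Then $u_2=u_8=0$, while $u_1,u_3>0$ and $u_7<0$.

For a four-element set $Q$ not containing $5$, we have $[Q]u=-[Q\cup5]w$. Applying (1) to the other four faces gives
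$$[1234]u>0,\quad[3489]u<0,\quad[6789]u>0,\quad[1267]u<0.\tag{4}$$
Add to $u$ the positive multiple of $(x-t_2)(x-t_8)$ that makes $u_3=0$. This preserves (4), and now
$$u_2=u_3=u_8=0,\qquad u_1>0,\qquad u_7<0.$$

The inequalities (4) say, respectively, that
$$[123]u<[234]u,\quad[389]u<[348]u,\quad[678]u<[789]u,\quad[267]u<[127]u.$$
Since $u_7<0$, we also have
$$[678]u=\frac{u_6}{t_{67}t_{68}}-\frac{u_7}{t_{67}t_{78}}>\frac{u_6-u_7}{t_{67}t_{68}},\qquad[789]u<\frac{u_9}{t_{79}t_{89}},$$
$$[267]u=\frac{u_7}{t_{27}t_{67}}-\frac{u_6}{t_{26}t_{67}}>\frac{u_7-u_6}{t_{26}t_{67}},\qquad[127]u<\frac{u_1}{t_{12}t_{17}}.$$
Consequently,
$$\frac{u_1}{t_{12}t_{13}}<\frac{u_4}{t_{24}t_{34}},\qquad\frac{u_4}{t_{34}t_{48}}<\frac{-u_9}{t_{39}t_{89}},$$
$$\frac{-u_9}{t_{79}t_{89}}<\frac{u_7-u_6}{t_{67}t_{68}},\qquad\frac{u_7-u_6}{t_{26}t_{67}}<\frac{u_1}{t_{12}t_{17}}.$$
As $u_1>0$, all these terms are positive. Multiplying gives the first inequality in
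$$\frac{t_{13}t_{79}}{t_{17}t_{39}}>\frac{t_{24}}{t_{26}}\cdot\frac{t_{68}}{t_{48}}>\frac{t_{34}}{t_{36}}\cdot\frac{t_{67}}{t_{47}}.$$
The second holds factor by factor.

Now take reciprocals and use the identities $t_{17}t_{39}=t_{13}t_{79}+t_{19}t_{37}$ and $t_{36}t_{47}=t_{34}t_{67}+t_{37}t_{46}$. We get $t_{19}/(t_{13}t_{79})<t_{46}/(t_{34}t_{67})$, which is (3). ∎

**Proposition 5.** $C(24,3)$ has a never-regular triangulation.

*Proof.* Take the union of these four copies of $G$.

| $(p_1,\dots,p_9)$ | triangles | further edges |
|---|---|---|
| (1,2,3,5,6,7,9,10,11) | {1,3,6}, {2,6,10}, {6,9,11} | {2,7}, {5,10} |
| (3,4,5,12,13,14,16,17,18) | {3,5,13}, {4,13,17}, {13,16,18} | {4,14}, {12,17} |
| (7,8,9,11,12,13,20,21,22) | {7,9,12}, {8,12,21}, {12,20,22} | {8,13}, {11,21} |
| (14,15,16,18,19,20,22,23,24) | {14,16,19}, {15,19,23}, {19,22,24} | {15,20}, {18,23} |

This is a geometric complex provided that no triangle $\{a,b,c\}$ and edge $\{i,j\}$ satisfy $a<i<b<j<c$. Edges of triangles count as edges here. By the symmetry $k\mapsto25-k$, it suffices to check the first six triangles.

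| $(a,b,c)$ | all $j>b$ joined to some $i$ with $a<i<b$ |
|---|---|
| (1,3,6) | 6, 7, 10 |
| (2,6,10) | 10, 13, 14, 17 |
| (6,9,11) | 12, 13, 21 |
| (3,5,13) | 13, 14, 17 |
| (4,13,17) | 17, 20, 21, 22 |
| (13,16,18) | 19, 20, 23 |

In every case $j\ge c$. By (LN), the complex extends to a triangulation. If that triangulation were regular at $t$, Lemma 4 would give
$$\begin{aligned}
t_{1,3}\,t_{5,7}\,t_{9,11}&>t_{3,5}\,t_{7,9}\,t_{1,11},\\
t_{3,5}\,t_{12,14}\,t_{16,18}&>t_{5,12}\,t_{14,16}\,t_{3,18},\\
t_{7,9}\,t_{11,13}\,t_{20,22}&>t_{9,11}\,t_{13,20}\,t_{7,22},\\
t_{14,16}\,t_{18,20}\,t_{22,24}&>t_{16,18}\,t_{20,22}\,t_{14,24}.
\end{aligned}$$
Multiplying and cancelling yields
$$t_{1,3}\,t_{5,7}\,t_{12,14}\,t_{11,13}\,t_{18,20}\,t_{22,24}>t_{1,11}\,t_{5,12}\,t_{3,18}\,t_{7,22}\,t_{13,20}\,t_{14,24}.$$
Each factor on the left is smaller than the corresponding factor on the right, a contradiction. ∎

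**Proposition 6.** $C(18,4)$ has a never-regular triangulation.

*Proof.* Read labels modulo $18$. Let $K$ be the cone with apex $18$ over $G(1,2,3,5,6,7,15,16,17)$. We claim that $K\cup(K+6)\cup(K+12)$ is a geometric complex in $\mathbb R^4$.

Alternating sequences of length six survive cyclic relabelling, so there are two cases to check.

First, consider such a sequence in two faces of $K$. Deleting its largest term gives an alternating sequence of length five in two faces of $G$. The preceding proof excludes this.

Second, consider a face of $K$ and a face of $K+6$. Order their possible labels as
$$15,16,17,18,1,2\ \mid\ 3,4,5,6,7\ \mid\ 8,9,11,12,13.$$
The first group occurs only in $K$, and the last only in $K+6$. Hence the four middle terms of an alternating sequence lie in $\{3,\dots,7\}$. If the sequence starts in the face of $K+6$, all six terms lie there, which is impossible. Otherwise its third and fifth terms belong to the face of $K$. Since $4$ is not a vertex of $K$, they must be $5$ and $7$. But $\{5,7\}$ is not an edge of $K$. This proves the claim.

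Extend the complex by (LN), and suppose the resulting triangulation is $S(t,w)$. For an apex $y\in\{6,12,18\}$, subtract a constant so that $w_y=0$. Put $s_i=1/(t_y-t_i)$ for $i\ne y$. These numbers increase in the cyclic order starting after $y$.

If $p\in P_4$ supports a face $F\cup y$, then $p(t_y)=0$. So $s^4p(t_y-1/s)$ has degree at most three in $s$, and it supports $F$ for the parameters $s_i$ and heights $s_i^4w_i$. Thus Lemma 4 applies to the $s_i$. Since $|s_i-s_j|=t_{ij}|s_is_j|$, inequality (3) transfers to $t$. We obtain
$$\begin{aligned}
t_{1,3}\,t_{5,7}\,t_{15,17}&>t_{3,5}\,t_{7,15}\,t_{1,17},\\
t_{7,9}\,t_{11,13}\,t_{3,5}&>t_{9,11}\,t_{3,13}\,t_{5,7},\\
t_{13,15}\,t_{1,17}\,t_{9,11}&>t_{15,17}\,t_{1,9}\,t_{11,13}.
\end{aligned}$$
Their product gives $t_{1,3}\,t_{7,9}\,t_{13,15}>t_{1,9}\,t_{3,13}\,t_{7,15}$, which fails factor by factor. ∎

## 5. Polytopes with $d+5$ vertices

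The obstruction here is a form of the classical Pappus configuration on a cubic curve.

**Proposition 7.** $C(14,9)$ has a never-regular triangulation.

*Proof.* Consider the following array of labels $i$ and the corresponding array of numbers $s_i$:
$$\begin{pmatrix}6&4&2\\1&14&12\\11&9&7\end{pmatrix},\qquad\begin{pmatrix}-12&-10&-8\\-1&1&3\\7&9&11\end{pmatrix}.$$
A *transversal* is a set $\tau$ of three labels, one from each row and each column. All six transversals satisfy $\sum_{i\in\tau}s_i=0$.

The numbers $t_i=1/s_i$ increase with $i$. Complete them to an increasing sequence of length $14$. Choose $w$ with $L_w(f)=-f'(0)$ on $P_3$.

For a transversal $\tau=\{a,b,c\}$, the polynomial $f_\tau=\prod_{i\in\tau}(x-t_i)$ satisfies $f_\tau'(0)=t_at_bt_c(s_a+s_b+s_c)=0$. Hence $L_w=\sum_{i\in\tau}\lambda_i\mathrm{ev}_{t_i}$, and Lagrange interpolation gives
$$\lambda_a=\frac{t_b+t_c}{(t_a-t_b)(t_a-t_c)}=\frac{-s_a^3}{(s_a-s_b)(s_a-s_c)}.$$
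This is positive in the first row, negative in the third, and has the sign of $s_a$ in the second. In every case its sign is $(-1)^a$. By (2), the six sets $Z_\tau=[14]\setminus\tau$, each of size $d+2$, are cells of one subdivision $S$.

Now let $t$ be arbitrary. For a label $a$ whose row is $\{a,b,c\}$, put $\kappa_a=1/((t_a-t_b)(t_a-t_c))$. Each row of the $3\times3$ matrix with entries $\kappa_a(x-t_a)$ sums to zero. Expanding its determinant gives
$$\sum_\tau\gamma_\tau f_\tau=0,$$
where the $\gamma_\tau$ are nonzero and their signs do not depend on $t$. Since $L_w(f_\tau)=[Z_\tau]w$, we get
$$\sum_\tau\gamma_\tau\,[Z_\tau]w=0\qquad\text{for all }t,w.\tag{5}$$

Give each cell $Z_\tau$ the triangulation that, by (1), forces $\gamma_\tau[Z_\tau]w>0$. Triangulate the other cells of $S$ arbitrarily. These choices fit together because all proper faces of cells are simplices. By (5), the resulting triangulation is never regular. ∎

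**Proof of Theorem 1(c).** By Lemma 3, an example for $(n_0,d_0)$ gives examples for all $d\ge d_0$ and $n-d\ge n_0-d_0$. Apply this to $(24,3)$, $(18,4)$, $(14,9)$, and to the example for $(11,5)$ in [RS]. ∎

## 6. Polytopes with $d+4$ vertices

We need a variant of the usual vertex-removal argument for threshold graphs.

**Lemma 8.** Let $\chi$ assign a value in $\{-1,0,1\}$ to some of the pairs $y<z$ in $[m]$. Suppose that, for distinct pairs in its domain with $y\le y'$ and $z\le z'$,
$$\chi(y,z)\ge0\ \Longrightarrow\ \chi(y',z')>0.\tag{6}$$
Then there are reals $\ell_1<\dots<\ell_m$ with $\chi(y,z)=\operatorname{sign}(\ell_y+\ell_z)$ on the domain.

*Proof.* Use induction, the case $m\le1$ being trivial. If every pair containing $m$ is positive, delete $m$ and afterwards choose $\ell_m$ large. If every pair containing $1$ is negative, argue symmetrically.

Otherwise $\chi(1,j)\ge0\ge\chi(i,m)$ for some $i,j$. By (6), both pairs equal $(1,m)$, so $\chi(1,m)=0$. Again by (6), all other pairs containing $m$ are positive and all other pairs containing $1$ are negative. Delete both elements, and afterwards choose $\ell_m=-\ell_1$ large. ∎

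**Proof of Theorem 1(b).** Let $n=d+4$. By [ADRS] we may assume $d\ge3$. Let $S$ be a nontrivial subdivision.

If $S$ has a cell $[n]\setminus a$, its other cells join $a$ to visible facets of that cell. So $S$ is induced by $w_a=1$ and all other heights zero.

If $S$ is a triangulation, use (R1) to merge some of its simplices into a cell $Z$ of size $d+2$. If the merged subdivision is $S(t,w)$, then a small perturbation of $w$ giving $[Z]w$ the appropriate sign induces $S$.

So it remains to treat subdivisions $S$ with a cell $Z=[n]\setminus\{a,b\}$, where $a<b$.

*Step 1: reduction to signs.* Every other cell meets $Z$ in at most $d$ labels. It is therefore either a *neighbour* $F\cup a$, $F\cup b$ or $F\cup\{a,b\}$ across a facet $F$ of $Z$, or has the form $R\cup\{a,b\}$ for a ridge $R$ of $Z$.

The cell $Z$ and its neighbours determine $S$. Indeed, suppose $S'$ shares them, and let $R\cup\{a,b\}$ be a cell of $S$. Take an interior point of this cell very near a relative interior point of $R$. A cell of $S'$ containing that point contains $R$ and is not one of the shared cells. So it equals $R\cup\{a,b\}$.

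For a facet $F$ of $Z$, let $q_F\in P_d$ vanish on $F$ and be positive on $Z\setminus F$. Call $F$ *doubly visible* if $q_F(t_a)<0$ and $q_F(t_b)<0$. This property does not depend on $t$. Across any other facet, the neighbour is forced or absent. For doubly visible $F$, put
$$\rho(F)=q_F(t_a)/q_F(t_b),$$
and let $\chi(F)=1,0,-1$ according as its neighbour in $S$ is $F\cup a$, $F\cup\{a,b\}$ or $F\cup b$.

Take heights $0$ on $Z$, $\theta>0$ at $a$, and $1$ at $b$. The neighbour across $F$ is then supported by $-\mu q_F$, where $\mu=\min(\theta/|q_F(t_a)|,\,1/|q_F(t_b)|)$. So it suffices to find $t$ and $\theta$ such that
$$\chi(F)=\operatorname{sign}(\rho(F)-\theta)\quad\text{for all doubly visible }F.\tag{7}$$

*Step 2: monotonicity.* If distinct doubly visible facets $F,F'$ share a ridge $R$, then for every $t$,
$$\chi(F)\ge0\ge\chi(F')\ \Longrightarrow\ \rho(F)\ge\rho(F').\tag{8}$$
To see this, regard $(q_F,q_{F'})$ as an affine map $\mathbb R^d\to\mathbb R^2$. It collapses $R$ to the origin and sends $a,b$ to points $\bar a,\bar b$ in the open negative quadrant. The simplices $F\cup a$ and $F'\cup b$ lie in different cells. So the cones spanned by $(0,1),\bar a$ and by $(1,0),\bar b$ have disjoint interiors. This means $q_F(t_a)/q_{F'}(t_a)\ge q_F(t_b)/q_{F'}(t_b)$, which gives (8).

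*Step 3: coordinates.* Put $Q(x)=\prod_{i\in Z}(x-t_i)$, and for $u\in Z$ put
$$\varphi_u=\frac{t_u-t_b}{t_u-t_a},\qquad\ell_u=\log|\varphi_u|.$$
Split $Z$ into two ordered arcs,
$$I=(b-1,b-2,\dots,a+1),\qquad O=(b+1,\dots,n,1,\dots,a-1).$$
Then $\varphi<0$ on $I$, $\varphi>0$ on $O$, and $\ell$ increases along each arc.

Conversely, any $\ell$ that increases along each arc comes from some $t$ after a common constant is added. Choose the constant so that $\ell_u<0$ for $u>b$ and $\ell_u>0$ for $u<a$. Then set $t_a=0$, $t_b=1$ and $t_u=1/(1-\varphi_u)$, where $\varphi_u=-e^{\ell_u}$ on $I$ and $\varphi_u=e^{\ell_u}$ on $O$.

The facets of $Z$ are the sets $F=Z\setminus\{u,v\}$ with $u\in Z^+$ and $v\in Z^-$. We may take
$$q_F(x)=Q(x)\Big(\frac1{x-t_u}-\frac1{x-t_v}\Big).$$
This gives
$$q_F(t_a)=\frac{Q(t_a)(\varphi_u-\varphi_v)}{t_b-t_a},\qquad\frac{q_F(t_a)}{q_F(t_b)}=\frac{Q(t_a)}{Q(t_b)}\,\varphi_u\varphi_v.\tag{9}$$
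In particular, $\log\rho(F)=\ell_u+\ell_v+\text{constant}$.

*Step 4: choosing the parameters.* By (9), $F$ is doubly visible exactly when two conditions hold:

- the element of $\{u,v\}$ with smaller $\varphi$ lies in $Z^+$ if $Q(t_a)>0$, and in $Z^-$ otherwise;
- $u,v$ lie in the same arc if $Q(t_a)Q(t_b)>0$, and in different arcs otherwise.

In the same-arc case, treat $I$ and $O$ as two separate chains. In the other case, form one chain by listing $I$ and then $O$. In each chain, the pairs giving doubly visible facets are exactly
$$\{(y,z):y\in Y,\ z\in Y',\ y\text{ precedes }z\}$$
for two disjoint subsets $Y,Y'$, each contained in one arc.

Let $(y,z)$ and $(y',z')$ be distinct such pairs, with $y\le y'$ and $z\le z'$ in the chain order. Then $(y,z')$ is also such a pair. At each nontrivial step of
$$(y,z)\to(y,z')\to(y',z'),$$
the two facets share a ridge and $\rho$ strictly increases. Thus (8) implies (6).

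Apply Lemma 8 to each chain. We get $\ell$, increasing along each arc, with $\chi(F)=\operatorname{sign}(\ell_u+\ell_v)$. By Step 3, a translate of $\ell$ comes from some $t$. By (9), condition (7) then holds for a suitable $\theta$. ∎

## 7. Forcing algebraic numbers

We use von Staudt's idea of encoding arithmetic by projective relations, as in the universality theorems for polytopes.

Three disjoint pairs of points on the real projective line are *in involution* if the three binary quadratic forms vanishing on them are linearly dependent. This property is invariant under Möbius transformations.

**Lemma 9.** Let $A\subset\mathbb R$ be finite. There are parameters $t$ that include $A$, and a subdivision $S$ of $C(n,n-12)$ regular at $t$, with the following property. If $S$ is regular at $t'$, then $t_i\mapsto t'_i$ sends any three pairs in involution in $A$ to three pairs in involution.

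*Proof.* Choose a compact interval $J$ to the right of $A$, and let $L(f)=\int_Jf$ on $P_{10}$.

Fix three pairs in involution, and a nonzero functional $M$ on $P_2$ annihilating their quadratics. For each pair $\{a,b\}$ we have $M=\lambda_a\mathrm{ev}_a+\lambda_b\mathrm{ev}_b$. All six coefficients are nonzero, since any three distinct evaluations on $P_2$ are independent.

Choose $g$ of degree five with $g(a)\lambda_a>0$ at all six points, and with simple real roots lying outside $A$ and to the left of $J$. Use disjoint root sets for different triples of pairs.

Let $h$ be a cubic orthogonal to $P_2$ for the weight $|g|$ on $J$. It has three simple roots in the interior of $J$, and we take it positive to the left of $J$. Since $g$ has constant sign on $J$, there is $h_0\in P_2$ with $L(gh_0f)=M(f)$ for all $f\in P_2$. Put $q=g(h+\varepsilon h_0)$, so that
$$L(qf)=\varepsilon M(f)\qquad(f\in P_2).$$

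For small $\varepsilon>0$, the root set $K$ of $q$ consists of the five roots of $g$ and three points of $J$. The polynomials in $P_{10}$ vanishing on $K$ form the space $qP_2$. Hence, for each of the three pairs,
$$L=\frac{\varepsilon\lambda_a}{q(a)}\mathrm{ev}_a+\frac{\varepsilon\lambda_b}{q(b)}\mathrm{ev}_b+\sum_{k\in K}\mu_k\,\mathrm{ev}_k.\tag{10}$$
The first two coefficients are positive.

As $\varepsilon\to0$, Lagrange interpolation shows that the $\mu_k$ tend to the coefficients $\mu_k^0$ expressing $L$ by evaluations at the roots of $gh$. These limits do not depend on the pair. At a root $k$ of $h$, testing on $gh^2/(x-k)^2$ gives $\mu_k^0>0$. At a root $k$ of $g$, testing on $gh^2/(x-k)$ gives $\mu_k^0\ne0$. Fix $\varepsilon$ so small that every $\mu_k$ has the sign of its limit.

Do this for every triple of pairs in involution. Give the points of $A$ the sign $+$, and each $k\in K$ the sign of $\mu_k$. This is consistent, because different sets $K$ can meet only in $J$, where the sign is $+$. Insert further signed points so that the signs alternate and end in $+$, and so that there are $n\ge13$ points. These are the parameters $t$.

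Let $d=n-12$, choose $w$ with $L_w=L$, and put $S=S(t,w)$. By (2) and (10), the complement of each set $K\cup\{a,b\}$ is a cell of $S$.

Suppose $S=S(t',w')$, and let primes denote corresponding parameters. By (2), the functional
$$f\mapsto L_{w'}\Big(f\prod_{k\in K}(x-k')\Big)\qquad(f\in P_2)$$
is a nonzero combination of $\mathrm{ev}_{a'}$ and $\mathrm{ev}_{b'}$ for each of the three pairs. It annihilates their three quadratics, which are therefore dependent. ∎

**Proof of Theorem 2.** We may assume $\alpha>0$. We build a finite set $B\subset\mathbb R\cup\{\infty\}$ containing $0,1,\infty,\alpha$. Call an injection $\psi:B\to\mathbb R\cup\{\infty\}$ *admissible* if it fixes $0,1,\infty$, preserves cyclic order, and preserves the relation of being in involution. We will arrange that every admissible $\psi$ fixes $\alpha$.

For six distinct points, the pairs $\{p,\infty\},\{x,y\},\{x',y'\}$ are in involution exactly when
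$$(x-p)(y-p)=(x'-p)(y'-p).\tag{11}$$

By enlarging $B$, we can force admissible maps to preserve any given relation (11) with nonzero factors, even if some of $x,y,x',y'$ coincide. If $x=x'$, the relation is trivial. Otherwise adjoin a generic $e$ and the point $e'$ defined by
$$\frac{e'-p}{e-p}=\frac{x-p}{x'-p}=\frac{y'-p}{y-p}.$$
Equating the first ratio with each of the others gives two relations (11), each on six distinct points. Together they imply the given relation.

We can therefore force products $xy=z$ of positive numbers, using $p=0$. We can also force sums $x+y=z$ of positive numbers, by adjoining $\xi=z/x$ and $\eta=z/y$ and using
$$\xi x=z,\qquad\eta y=z,\qquad(\xi-1)(\eta-1)=(0-1)(0-1).$$

Write the minimal equation of $\alpha$ as $f_+(\alpha)=f_-(\alpha)$, with nonnegative integer coefficients. Choose positive rationals $r<\alpha<r'$ that isolate $\alpha$ from the other roots. Put into $B$ all intermediate values needed to compute $f_\pm(\alpha)$, $r$ and $r'$ from $1$ and $\alpha$, and force each step. For admissible $\psi$, the number $\psi(\alpha)$ is then a root lying in $(r,r')$. So $\psi(\alpha)=\alpha$.

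Move $B$ into $\mathbb R$ by an orientation-preserving Möbius transformation, and apply Lemma 9 to its image. Suppose the resulting subdivision is regular at $t'$. Compose the induced map $B\to\{t'_1,\dots,t'_n\}$ with the Möbius transformation that returns the images of $0,1,\infty$ to $0,1,\infty$. That transformation is defined over $\mathbb Q(t')$, and the composite $\psi$ is admissible. Hence $\alpha=\psi(\alpha)\in\mathbb Q(t')$. ∎

## References

- **[A]** S. Ameer, M. Gibson-Lopez, E. Krohn, S. Soderman, Q. Wang, *Terrain visibility graphs: persistence is not enough*, SoCG 2020; arXiv:2004.00750.
- **[ADRS]** C. A. Athanasiadis, J. A. De Loera, V. Reiner, F. Santos, *Fiber polytopes for the projections between cyclic polytopes*, European J. Combin. 21 (2000); arXiv:math/9712257.
- **[AS]** M. Azaola, F. Santos, *The number of triangulations of the cyclic polytope $C(n,n-4)$*, Discrete Comput. Geom. 27 (2002).
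- **[DRS]** J. A. De Loera, J. Rambau, F. Santos, *Triangulations: Structures for Algorithms and Applications*, Springer, 2010.
- **[GP]** J. E. Goodman, R. Pollack, *Upper bounds for configurations and polytopes in $\mathbb R^d$*, Discrete Comput. Geom. 1 (1986).
- **[K]** G. Kalai, *Many triangulated spheres*, Discrete Comput. Geom. 3 (1988).
- **[LN]** S. Lee, E. Nevo, *On an extension problem on the moment curve*, Proceedings of FPSAC 2026, Sém. Lothar. Combin., Article 11.
- **[R]** J. Rambau, *Triangulations of cyclic polytopes and higher Bruhat orders*, Mathematika 44 (1997).
- **[RS]** J. Rambau, F. Santos, *The generalized Baues problem for cyclic polytopes I*, European J. Combin. 21 (2000).
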